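# Hecke symmetries in characteristic zero are Koszul except at primitive fourth and sixth roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hai, Kriegk and Lorenz proved that the $N$-symmetric and $N$-exterior algebras of a Hecke symmetry are $N$-Koszul when all the Hecke algebras $H_n(q)$ are semisimple. We prove that in characteristic zero it suffices to assume that $q$ is not a primitive fourth or sixth root of unity, and that these values must be excluded. For all other $q$ this answers a question of Skryabin. At the excluded values we give a necessary and sufficient condition in a single degree.

## 1. Introduction

Let $V$ be a finite-dimensional vector space over a field $\Bbbk$, and let $q\in\Bbbk^\times$. A *Hecke symmetry* with parameter $q$ is an operator $R$ on $V\otimes V$ such that
$$(R+1)(R-q)=0,\qquad R_1R_2R_1=R_2R_1R_2 .$$
The Hecke algebra $H_n=H_n(q)$ acts on $V^{\otimes n}$ by $T_i\mapsto R_i$. For $N\ge2$ put
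$$\Lambda_{R,N}=T(V)\Big/\Big(\bigcap_{i=1}^{N-1}\operatorname{Im}(R_i+1)\Big),\qquad S_{R,N}=T(V)\Big/\Big(\bigcap_{i=1}^{N-1}\operatorname{Im}(R_i-q)\Big),$$
where the intersections are taken in $V^{\otimes N}$. The involution $R\mapsto q-1-R$ interchanges the two algebras.

Write $[n]_q=1+q+\dots+q^{n-1}$. If $[N]_q!\neq0$, the relation spaces are the images of the $q$-symmetrizer and the $q$-antisymmetrizer [HKL, §1.6], so these are the algebras of [HKL]. An algebra is *$N$-Koszul* if $\operatorname{Tor}_{2j}(\Bbbk,\Bbbk)$ and $\operatorname{Tor}_{2j+1}(\Bbbk,\Bbbk)$ are concentrated in degrees $jN$ and $jN+1$ respectively [Be]. Parity plays no role in this definition, so superspaces are included.

### Previous results

* Hai, Kriegk and Lorenz [HKL, Theorem 4.5] proved that $\Lambda_{R,N}$ and $S_{R,N}$ are $N$-Koszul if $[n]_q\ne0$ for all $n\geq 1$. The case $N=2$ is due to Gurevich [Gu].
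* At roots of unity, the best result we know is conditional. One says that $R$ satisfies the *one-dimensional source condition* if, for every $n$, each indecomposable summand of $V^{\otimes n}$ is a summand of a module induced from a one-dimensional module of a parabolic subalgebra. Under this condition Skryabin [Sk1, Theorem 3.1] proved that $S_{R,2}$ is Koszul. He found an $R$ violating the condition at a fourth root of unity, and asked whether every *closed* Hecke symmetry satisfies it.
* Lechner [Le] showed that a *unitary* Hecke symmetry with spectrum $\{-1,q\}$, $q\neq\pm1$, exists only if $q$ has order $4$ or $6$. His proof uses a positive Markov trace supplied by unitarity.

### New results

**Theorem A.** *Let $\operatorname{char}\Bbbk=0$.*

1. *If $q$ is not a primitive fourth or sixth root of unity, then every Hecke symmetry with parameter $q$ satisfies the one-dimensional source condition, and $\Lambda_{R,N}$ and $S_{R,N}$ are $N$-Koszul for all $N\ge2$.*
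2. *If $q$ is a primitive fourth or sixth root of unity, there is a Hecke symmetry over $\Bbbk$ with parameter $q$ for which $\Lambda_{R,2}$ is not Koszul.*

Part 1 answers Skryabin's question for these $q$, without assuming closedness. It also removes the one-dimensional source hypothesis from the results of [Sk1, Sk2]. For example, the FRT bialgebra of every such $R$ is Koszul, by [Sk1, Theorem 6.2].

The next theorem includes the exceptional values.

**Theorem B.** *Let $\operatorname{char}\Bbbk=0$, let $q$ have finite order $e\ge2$, and let $R$ be any Hecke symmetry with parameter $q$. Then the $H_e$-module $V^{\otimes e}$ is the direct sum of a projective module and a semisimple module. Moreover, the following are equivalent:*

1. *$R$ satisfies the one-dimensional source condition;*
2. *$\Lambda_{R,N}$ and $S_{R,N}$ are $N$-Koszul for all $N\ge2$;*
3. *the Koszul complex of $\Lambda_{R,2}$ is exact in internal degree $e$;*
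4. *every non-projective indecomposable summand of $V^{\otimes e}$ is one-dimensional.*

The proofs rest on a root-of-unity analogue of the Aissen–Schoenberg–Whitney theorem. Take $\Bbbk=\mathbb C$, $\zeta=\exp(\pi i/e)$ and $q=\zeta^2$. A projective $H_n$-module $P$ has a character $\operatorname{ch}P$, which is a symmetric function (§2). Write $P[Z]$ for its value at a finite multiset $Z\subset\mathbb C^\times$.

Call $Z$ *positive* if $P[Z]\ge0$ for all projective modules over all $H_n$. Call $Z$ *reduced* if it contains no full coset of $\langle q\rangle$. Deleting a full coset changes no $P[Z]$, by (F1) below. An *arc* is a set
$$A_m(x)=\{x\zeta^{m-1},x\zeta^{m-3},\dots,x\zeta^{1-m}\},\qquad x>0,\quad 1\le m\le e-1 .$$
Unions of multisets are always taken with multiplicity.

**Theorem C.** *A reduced multiset is positive if and only if it is a union of arcs.*

We attach a positive multiset to each Hecke symmetry. It is Galois invariant, and for $e\neq4,6$ this permits only arcs of size $1$ or $e-1$. The arcs control $V^{\otimes e}$, which in turn controls all tensor powers. Total positivity was applied to Hecke symmetries in the semisimple case by Hai [Ha]. Studying $V^{\otimes e}$ modulo projectives is modelled on Ostrik's Frobenius functor [Os].

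We do not decide Skryabin's question for closed symmetries when $e=4,6$. In positive characteristic we prove only Proposition 6.1, which still contains the theorem of [HKL].

## 2. Known facts

In §§2–5 we take $\Bbbk=\mathbb C$ and $q=\exp(2\pi i/e)$ with $e\ge2$. All modules are finite-dimensional.

The algebra $H_n$ is symmetric, and it is semisimple for $n<e$. Parabolic induction is both left and right adjoint to restriction, and satisfies the Mackey formula [DJ, Ma]. We write $M\circ M'$ for the module induced from $M\boxtimes M'$. The Specht modules $S^\lambda$ are labelled so that $S^{(n)}$ is the trivial module $T_i\mapsto q$. As usual, $s_\lambda$, $p_k$ and $c^\mu_{\alpha\beta}$ denote Schur functions, power sums and Littlewood–Richardson coefficients.

**(F1) Characters** [LLT, Ar, Ma]. For projective $P$ put
$$\operatorname{ch}P=\sum_\lambda\dim\operatorname{Hom}(P,S^\lambda)\,s_\lambda .$$
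This is the character of the lift of $P$ to the Hecke algebra over $\mathbb C[[v-q]]$. Induction and restriction correspond to product and coproduct, and $\dim\operatorname{Hom}(P,P')=\langle\operatorname{ch}P,\operatorname{ch}P'\rangle$. The characters of the projective covers $P(L)$ of the simple modules $L$ form a basis of
$$\mathcal A=\mathbb Q[p_k: e\nmid k].$$

**(F2) Blocks** [Ma]. The blocks of $H_n$ are labelled by $e$-cores. If $\kappa$ is a core, then $S^\kappa$ is simple and projective, with character $s_\kappa$.

We display $\lambda$ on an abacus with $r$ beads, at the positions $\lambda_j+r-j$. Position $b$ lies on runner $b\bmod e\in\{0,\dots,e-1\}$. We increase $r$ by multiples of $e$ when necessary. Let $F_is_\lambda$ be the sum of the $s_\nu$ obtained by moving one bead from a position $b\equiv i\pmod e$ to a vacant position $b+1$. On each block, $F_i$ is induction followed by a block projection. Hence it sends characters of projectives to characters of projectives.

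**(F3) Rouquier blocks.** Let the core $\kappa$ have $n_c$ beads on runner $c$. It is *$w$-Rouquier* if $n_c-n_{c-1}\ge w-1$ for $1\le c\le e-1$. For $1\le m\le e-1$, let $\kappa_m(\alpha,\beta)$ be the partition with core $\kappa$ whose quotient is $\alpha$ on runner $e-m$, is $\beta$ on runner $e-m-1$, and is empty elsewhere. For a $w$-Rouquier core the following hold.

(a) Suppose $\lambda\subset\nu$ have core $\kappa$ and weights $j$ and $j+1\le w$. Then the quotient of $\nu$ arises from that of $\lambda$ by adding a box on one runner $c$, and $\nu/\lambda$ is a translate of the hook $(c+1,1^{e-1-c})$. See [CK, Lemma 4] and [Ev, Lemma 4.3].

(b) For $\mu\vdash w$ there is an indecomposable projective $H_{|\kappa|+ew}$-module $P_m^\mu$ with
$$\operatorname{ch}P_m^\mu=\sum_{\alpha,\beta}c^\mu_{\alpha\beta}\,s_{\kappa_m(\alpha,\beta')},$$
where $\beta'$ is the conjugate of $\beta$. This is a special case of the formula of Leclerc–Miyachi and Chuang–Tan, combined with Ariki's theorem [LM, CT, Ar]; see also [JLM].

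**(F4) The algebra $H_e$.** Its only non-semisimple block has empty core. By (F3) with $w=1$, the $e-1$ indecomposable projectives $P_m$ of this block satisfy
$$\operatorname{ch}P_m=s_{(e-m+1,1^{m-1})}+s_{(e-m,1^m)} .$$
Let $D_m$ be the head of $P_m$, and put $D_0=D_e=0$. Then $D_1$ is the trivial module, $D_{e-1}$ is the sign module, and
$$[P_m]=[D_{m-1}]+2[D_m]+[D_{m+1}]. \tag{2.1}$$
The two copies of $D_m$ are the head and the socle of $P_m$. Hence $D_m$ has no self-extensions if $e\ge3$.

**(F5) Vertices** ([Du, Theorem 3.1]; see also [No]). Every $H_n$-module is a direct summand of the module induced from its restriction to the parabolic subalgebra $H_e^{\otimes\lfloor n/e\rfloor}$.

**(F6) Positivity.**

(a) If a finite multiset $Y\subset\mathbb C^\times$ satisfies $s_\mu(Y)\ge0$ for all $\mu$, then $Y\subset\mathbb R_{>0}$ [ASW].

(b) Every arc is positive. By homogeneity it is enough to consider $A_m(1)$. For $m=1$ and $m=e-1$, the number $P[A_m(1)]$ is the dimension of the space of maps from $P$ to the trivial and the sign module respectively. In the remaining cases the assertion is Wenzl's theorem [We, Theorem 3.6] that the Markov trace with weights $s_\lambda(A_m(1))/p_1(A_m(1))^{|\lambda|}$ is positive, and so is nonnegative on idempotents.

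## 3. Positive multisets

Restrictions of projectives are projective. By (F1), a union of positive multisets is therefore positive. With (F6b), this proves the "if" part of Theorem C.

**Lemma 3.1.** *A reduced multiset $Z$ is determined by the numbers $p_k(Z)$ with $e\nmid k$.*

*Proof.* Let $\nu$ be the difference of the multiplicity functions of two reduced multisets with the same such power sums. For all $k\ge1$,
$$\sum_z\big(\nu(q^{-1}z)-\nu(z)\big)z^k=(q^k-1)\sum_z\nu(z)z^k=0 .$$
Thus $\nu$ is constant on cosets of $\langle q\rangle$. Both multiplicity functions have minimum $0$ on each coset, so $\nu=0$. ∎

Let $Z$ be reduced, with $r$ elements. For each coset of $\langle q\rangle$ and each $a\ge1$, take the set of elements of that coset having multiplicity at least $a$ in $Z$. The nonempty sets so obtained, counted with repetition, are the *layers* $B_1,B_2,\dots$ of $Z$. Their union is $Z$, and layers in the same coset are nested.

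Number the layers so that the sizes $m_j=|B_j|\le e-1$ weakly decrease. Let $y_j$ be the common $e$-th power of the elements of $B_j$. Put
$$n_c=\#\{j:m_j\ge e-c\},\qquad Y_m=Y_m(Z)=\{(-1)^{m-1}y_j: m_j=m\},$$
the latter being a multiset. Let $\kappa=\kappa(Z)$ be the core with $n_c$ beads on runner $c$. Note that $\sum_c n_c=r$ and $n_{e-m}-n_{e-m-1}=|Y_m|$.

Define an operator $f_i$ on $\mathbb C[t]$ by $f_it^b=t^{b+1}$ if $b\equiv i\pmod e$, and $f_it^b=0$ otherwise. It is $\mathbb C[t^e]$-linear and has square zero. For a layer $B_j$ of size $m$ put
$$\xi_j(\phi_1\wedge\dots\wedge\phi_m)=\frac{\det(\phi_i(z))_{z\in B_j,\,1\le i\le m}}{\det(z^{e-i})_{z\in B_j,\,1\le i\le m}} .$$
The denominator is a nonzero multiple of a Vandermonde determinant in distinct numbers.

**Lemma 3.2.** *Let $Z$ be reduced and $\kappa=\kappa(Z)$.*

(a) *$s_\kappa(Z)\ne0$.*

(b) *If $|Y_m|\ge w-1$ for all $1\le m\le e-1$, then $P_m^\mu[Z]=s_\kappa(Z)\,s_\mu(Y_m)$ for all $m$ and all $\mu\vdash w$.*

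(c) *If $G=\exp(aF_{i_1})\cdots\exp(aF_{i_l})$ and $g=(1+af_{i_1})\cdots(1+af_{i_l})$, then*
$$(Gs_\kappa)(Z)=s_\kappa(Z)\prod_j\xi_j\big(gt^{e-1}\wedge\dots\wedge gt^{e-m_j}\big).$$

*Proof.* Take polynomials $\phi_0,\dots,\phi_{e-1}$ and integers $k_{c,i}\geq 0$ for $1\le i\le n_c$. We claim that
$$\det\big(\phi_c(z)z^{ek_{c,i}}\big)_{z\in Z,\,(c,i)}=\pm\prod_j\det\big(\phi_c(z)\big)_{z\in B_j,\,c\ge e-m_j}\ \prod_c\det\big(y_j^{k_{c,i}}\big)_{i,j\le n_c}, \tag{3.1}$$
with a sign independent of the $\phi_c$ and the $k_{c,i}$.

Apply Laplace expansion along the groups of rows $B_j$. Since $z^e$ is constant on $B_j$, a minor on these rows vanishes unless its columns have distinct labels $c$. A nonzero term therefore determines a $0$–$1$ matrix with row sums $m_j$ and column sums $n_c$. Up to order these are conjugate partitions, so there is exactly one such matrix: $B_j$ uses the labels $c\ge e-m_j$. Summing, for each $c$, over the assignments of the columns $(c,i)$ to $B_1,\dots,B_{n_c}$ gives (3.1).

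Now replace each $B_j$ by $\tau_jB_j$, with generic $\tau_j$ near $1$, so that the $y_j$ become distinct. The core $\kappa$ is unchanged. By continuity it suffices to prove (b) and (c) after this perturbation.

(a) Take $\phi_c=t^c$ and $k_{c,i}=n_c-i$, and divide (3.1) by the Vandermonde determinant of the perturbed multiset. This gives
$$s_\kappa(Z)=\pm\prod_j\prod_{z\in B_j}z^{e-m_j}\cdot\prod_{j<j'}\frac{(y_j-y_{j'})^{m_{j'}}}{\prod_{z\in B_j,\,z'\in B_{j'}}(z-z')} .$$
Let all $\tau_j\to1$. If two original layers lie in different cosets, their factor has a nonzero limit. If they lie in the same coset, they share exactly $m_{j'}$ elements. Then the numerator and the denominator each equal $(\tau_j-\tau_{j'})^{m_{j'}}$ times a function with a finite nonzero limit. This proves (a).

(b) Let $\lambda$ have core $\kappa$ and quotient $(\lambda^c)$. Taking $\phi_c=t^c$ and $k_{c,i}=\lambda^c_i+n_c-i$ gives
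$$s_\lambda(Z)=\sigma(\lambda)\,s_\kappa(Z)\prod_c s_{\lambda^c}(y_1,\dots,y_{n_c}).$$
Here $\sigma(\lambda)$ is the sign needed to reorder the beads. It is $-1$ raised to the total leg length of the rim hooks added to $\kappa$. If some $\lambda^c$ has more than $n_c$ rows, then $\lambda$ has more than $r$ rows, and both sides vanish.

The core $\kappa$ is $w$-Rouquier. By (F3a), for $|\alpha|+|\beta|=w$ we have
$$\sigma(\kappa_m(\alpha,\beta'))=(-1)^{(m-1)w+|\beta|}.$$
Put $U=\{y_j:m_j\ge m\}$ and $U'=\{y_j:m_j>m\}$. The standard identity
$$\sum_{\alpha,\beta}(-1)^{|\beta|}c^\mu_{\alpha\beta}\,s_\alpha(U)s_{\beta'}(U')=s_\mu(U\setminus U')$$
and (F3b) give (b).

(c) The span of the $s_\lambda$ with more than $r$ rows is stable under $F_i$ and vanishes at $Z$. The bialternant formula identifies the quotient by this span with $\bigwedge^r\mathbb C[t]$. There $F_i$ acts as the derivation induced by $f_i$, so $G$ acts as $\bigwedge^rg$. Since $g$ is $\mathbb C[t^e]$-linear, (3.1) with $\phi_c=gt^c$ and $k_{c,i}=n_c-i$ gives (c). ∎

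### Enlarging a positive multiset

Let $Z$ be reduced and positive, and fix $w\ge1$. Let $Z'$ be the union of $w$ copies of each of $A_1(1),\dots,A_{e-1}(1)$. For small $\delta>0$ put $Z_\delta=Z\cup\delta Z'$. This multiset is positive.

The arcs $A_m(\delta)$ with $m$ odd are nested in one coset, and those with $m$ even are nested in another. Hence $Z_\delta$ is reduced, and its layers are those of $Z$ together with the added arcs. Its core $\rho=\kappa(Z_\delta)$ is $w$-Rouquier and does not depend on $\delta$. For the modules $P^\mu_m$ with core $\rho$ and $\mu\vdash w$, Lemma 3.2 gives
$$P_m^\mu[Z_\delta]=s_\rho(Z_\delta)\;s_\mu\big(Y_m(Z),\underbrace{\delta^e,\dots,\delta^e}_{w}\big),\qquad s_\rho(Z_\delta)>0. \tag{3.2}$$

The next proposition completes the proof of Theorem C.

**Proposition 3.3.** *Every layer of a reduced positive multiset $Z$ is an arc.*

*Proof.* Divide (3.2) by $s_\rho(Z_\delta)$ and let $\delta\to0$. Since $w$ is arbitrary, we get $s_\mu(Y_m)\ge0$ for all $\mu$. By (F6a), $(-1)^{m_j-1}y_j>0$ for all $j$.

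By (F1), the numbers $p_k(Z)$ with $e\nmid k$ are real, so $\overline Z=Z$ by Lemma 3.1. As the $y_j$ are real, each coset meeting $Z$ is stable under complex conjugation. Hence so is each layer. Therefore every $\xi_j$ takes real values on real polynomials.

In Lemma 3.2(c), positivity gives $(Gs_\kappa)(Z)\ge s_\kappa(Z)>0$ for all $a\ge0$. Each factor of the product over $j$ is thus a real polynomial in $a$ with no zero on $[0,\infty)$. It equals $1$ at $a=0$, so it is positive on $[0,\infty)$.

Fix $j$, and write $m=m_j$ and $y_j=(-1)^{m-1}x^e$ with $x>0$. The functional $\xi_j$ descends to $\bigwedge^mE$, where $E=\mathbb R[t]/(t^e-y_j)$. This space has the basis
$$t^C=t^{c_1}\wedge\dots\wedge t^{c_m},\qquad C=\{c_1>\dots>c_m\}\subset\{0,\dots,e-1\}.$$
Let $\hat f_i$ be the derivation induced by $f_i$. If $i\in C$ and $i+1\notin C$ (modulo $e$), it replaces $i$ by $i+1$. The coefficient is $1$ for $i<e-1$, and is $(-1)^{m-1}y_j=x^e$ for $i=e-1$. Otherwise $\hat f_it^C=0$. Since $f_i$ has rank one on $E$, we have $\bigwedge^m(1+af_i)=1+a\hat f_i$.

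With $C_0=\{e-1,\dots,e-m\}$, we have shown that
$$\xi_j\big((1+a\hat f_{i_1})\cdots(1+a\hat f_{i_l})\,t^{C_0}\big)>0\qquad(a\ge0).$$
So the coefficient of $a^l$ is nonnegative. Any $m$-subset of $\mathbb Z/e$ can be reached from any other by the moves just described. It follows that $\xi_j(t^C)\ge0$ for all $C$, and that the nonnegative matrix $\hat f=\sum_i\hat f_i$ is irreducible.

The operator $\sum_if_i$ is multiplication by $t$. The eigenvalues of $\hat f$ are therefore the sums of $m$ distinct roots of $t^e-y_j$, and $\xi_j$ is a left eigenvector with eigenvalue $\sum_{z\in B_j}z$. By the Perron–Frobenius theorem, this eigenvalue is the spectral radius. But $A_m(x)$ is the unique set of $m$ roots whose sum has maximal real part. Hence $B_j=A_m(x)$. ∎

The last step parallels the characterization of the cyclically symmetric point of a totally nonnegative Grassmannian [Ka].

## 4. The multiset of a Hecke symmetry

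Fix a Hecke symmetry $R$ on $V$.

**Proposition 4.1.** *There is a reduced multiset $Z$ such that $P[Z]=\dim\operatorname{Hom}(P,V^{\otimes n})$ for every $n$ and every projective $H_n$-module $P$. It is positive and stable under $\operatorname{Aut}(\mathbb C)$.*

*Proof.* By (F1) and Frobenius reciprocity, $\operatorname{ch}P\mapsto\dim\operatorname{Hom}(P,V^{\otimes n})$ defines a ring homomorphism $\chi:\mathcal A\to\mathbb Q$. Extend it $\mathbb C$-linearly.

Put $\gamma_n=T_1\cdots T_{n-1}$. Ram's Frobenius formula [Ra], specialized at $q$, reads
$$\exp\Big(\sum_{e\nmid k}(q^k-1)p_k\frac{t^k}k\Big)=1+(q-1)\sum_{n\ge1}t^n\sum_{\lambda\vdash n}\operatorname{tr}(\gamma_n|S^\lambda)\,s_\lambda .$$
The inner sum equals $\sum_L\operatorname{tr}(\gamma_n|L)\operatorname{ch}P(L)$, where $L$ runs over the simple $H_n$-modules. So $\chi$ sends it to $\operatorname{tr}(\gamma_n|V^{\otimes n})$.

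Define $\Theta:\operatorname{End}V\to\operatorname{End}V$ by the partial trace $\Theta(A)=\operatorname{tr}_2(R(1\otimes A))$. Taking partial traces from right to left gives
$$\operatorname{tr}(\gamma_n|V^{\otimes n})=\operatorname{tr}\big(\Theta^{n-1}(1)\big).$$
Since $\operatorname{End}V$ is finite-dimensional, $\chi$ sends the series above to a rational function with constant term $1$. Write it as $\prod_{z\ne0}(1-zt)^{-b(z)}$, with $b$ integer-valued and finitely supported. Taking logarithms,
$$\sum_zb(z)z^k=\begin{cases}(q^k-1)\chi(p_k),&e\nmid k,\\0,&e\mid k.\end{cases}$$

The second case shows that $b$ sums to zero on each coset of $\langle q\rangle$. Hence $b(z)=\nu(q^{-1}z)-\nu(z)$ for a finitely supported integer-valued function $\nu$ with minimum $0$ on each coset. Let $Z$ have multiplicity function $\nu$. The first case gives $p_k(Z)=\chi(p_k)$ for $e\nmid k$, so evaluation at $Z$ equals $\chi$ on $\mathcal A$.

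Positivity is now clear. Stability under $\operatorname{Aut}(\mathbb C)$ follows from Lemma 3.1, because the $\chi(p_k)$ are rational. ∎

From now on $Z$ is this multiset, and $Y_m=Y_m(Z)$.

**Corollary 4.2.** *If $e\ne4,6$, then $Y_m=\varnothing$ for $2\le m\le e-2$.*

*Proof.* We may assume that $e=5$ or $e\ge7$. Then some integer $a$ with $2\le a\le e/2$ is prime to $e$. Choose $\sigma\in\operatorname{Aut}(\mathbb C)$ with $\sigma(q)=q^a$.

Let $B$ be a layer of size $m$. Then $B'=\sigma(B)$ is also a layer, and both are arcs by Proposition 3.3. From $|B\setminus qB|=1$ we get $|B'\setminus q^aB'|=1$. For an arc of size $m$, the latter number is $\min(a,m,e-m)$. Thus $m=1$ or $m=e-1$. ∎

## 5. The module $V^{\otimes e}$

We first prove a Hecke algebra version of Nagao's theorem on blocks of finite groups. Embed $H_n\otimes H_e$ in $H_{n+e}$, with $H_e$ on the last $e$ strands.

**Lemma 5.1.** *Let $b\in H_n$ and $b'\in H_{n+e}$ be block idempotents with the same core, and let $M$ be an $H_{n+e}$-module. Let $X\subset bM$ be a non-projective indecomposable $H_e$-direct summand of $M$. Then $b'$ is injective on $X$.*

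*Proof.* Let $\pi\in bH_n$ be a primitive idempotent, and put $Q=H_n\pi$. The functor $Q\circ-$ on $H_e$-modules is left adjoint to $W\mapsto\pi W$. Both functors are exact and preserve projectives. So the adjunction also holds for Ext groups and for stable homomorphisms, that is, maps modulo those factoring through a projective.

Apply the Mackey formula to the restriction of $Q\circ D_1$ to $H_n\otimes H_e$. The summands are indexed by the number $i$ of the last $e$ strands that come from $Q$. For $i=0$ we get $Q\boxtimes D_1$. The other summands are projective over $H_e$. For $0<i<e$ this is because $H_i\otimes H_{e-i}$ is semisimple, and for $i=e$ it is because $Q$ is projective. Thus
$$\pi(Q\circ D_1)=(\pi Q\otimes D_1)\oplus(\text{projective}).$$
By adjunction, the natural algebra map from $\operatorname{End}Q$ to the stable endomorphism ring of $Q\circ D_1$ is bijective. That ring is therefore local, so $Q\circ D_1$ has exactly one non-projective indecomposable summand.

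We claim that this summand lies in the block $b'$. The module $b'(Q\circ D_1)$ has a lift whose character $\phi$ is the part of $s_{(e)}\operatorname{ch}Q$ with the given core. By the Murnaghan–Nakayama rule, the operator $e\,\partial/\partial p_e$ removes rim $e$-hooks, so it preserves cores. It sends $s_{(e)}\operatorname{ch}Q$ to $\operatorname{ch}Q$, because $\operatorname{ch}Q\in\mathcal A$. Hence it also sends $\phi$ to $\operatorname{ch}Q\neq0$, and so $\phi\notin\mathcal A$. Any lift of a projective module is projective, so $b'(Q\circ D_1)$ is not projective. This proves the claim.

Put $W=(1-b')M$. For $i\ge1$ we obtain
$$\operatorname{Ext}^i_{H_e}(D_1,\pi W)=\operatorname{Ext}^i_{H_{n+e}}(Q\circ D_1,W)=0 .$$
By (2.1), long exact sequences and induction on $m$, we get $\operatorname{Ext}^i(D_m,\pi W)=0$ for all $m$ and all large $i$. So $\pi W$ has finite injective dimension over the self-injective algebra $H_e$, and is projective. Decomposing $b$ into primitive idempotents shows that $(1-b')bM$ is projective over $H_e$.

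Finally, let $\iota:X\to M$ be the inclusion and $\eta:M\to X$ a retraction. Then
$$1_X=\eta b'\iota+\eta(1-b')\iota .$$
The second term factors through $(1-b')bM$, so it is not invertible. Since $\operatorname{End}X$ is local, the first term is invertible. ∎

**Proposition 5.2.** *Every non-projective indecomposable summand $X$ of $V^{\otimes e}$ is isomorphic to some $D_m$ with $Y_m\ne\varnothing$.*

*Proof.* Fix $w\ge1$, and take $Z'$, $Z_\delta$, $\rho$ and $P^\mu_m$ as in (3.2). Put $\ell=|\rho|$, and choose an idempotent $\pi$ with $H_\ell\pi\cong S^\rho$.

*Step 1: auxiliary modules.* For a projective $H_n$-module $P$, the coproduct formula and adjunction give
$$P[Z_\delta]=\sum_{j=0}^n\delta^j\sum_{L\in\operatorname{Irr}H_j}P(L)[Z']\cdot\dim\operatorname{Hom}\big(P,L\circ V^{\otimes(n-j)}\big). \tag{5.1}$$
All terms are nonnegative. Let $d$ be the order of vanishing at $\delta=0$ of the nonzero polynomial $s_\rho(Z_\delta)$. Choose $L\in\operatorname{Irr}H_d$ whose term in (5.1) is nonzero for $P=S^\rho$. Put
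$$M_n=L\circ V^{\otimes(n-d)}\qquad(n\ge\ell).$$
Then $\pi M_\ell\ne0$.

If $\mu\vdash w$ and $s_\mu(Y_m)=0$, then $P_m^\mu[Z_\delta]$ vanishes to order greater than $d$, by (3.2). Comparing with (5.1), we get
$$\operatorname{Hom}(P_m^\mu,M_{\ell+ew})\ne0\ \Longrightarrow\ s_\mu(Y_m)\ne0. \tag{5.2}$$
By the Mackey formula, $M_n\boxtimes V^{\otimes e}$ is a direct summand of the restriction of $M_{n+e}$ to $H_n\otimes H_e$.

*Step 2: a nonvanishing statement.* We use the product of block idempotents introduced in [CK]. For $0\le j\le w$, let $b_j\in H_{\ell+ej}$ be the block idempotent with core $\rho$. For $h\in H_e$, let $h^{(j)}$ be its copy on strands $\ell+e(j-1)+1,\dots,\ell+ej$. Put
$$\theta_j(h)=\pi\,b_1\cdots b_j\,h^{(1)}\cdots h^{(j)},\qquad\theta=\theta_w .$$
The displayed factors commute, and $\theta(hh')=\theta(h)\theta(h')$. We claim that
$$hX\ne0\ \Longrightarrow\ \theta(h)M_{\ell+ew}\ne0. \tag{5.3}$$

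We show by induction that $\theta_j(h)M_{\ell+ej}\neq0$. The case $j=0$ is Step 1. Suppose that $u=\theta_{j-1}(h)v\ne0$ with $v\in M_{\ell+e(j-1)}$. By Step 1, $u\otimes X$ is an $H_e$-direct summand of $M_{\ell+ej}$ isomorphic to $X$. It lies in $b_{j-1}M_{\ell+ej}$. If $x\in X$ and $hx\ne0$, then Lemma 5.1 gives
$$\theta_j(h)(v\otimes x)=b_j(u\otimes hx)\ne0 .$$
This proves (5.3).

*Step 3: some projective modules.* Choose idempotents $\varepsilon_m$ with $H_e\varepsilon_m\cong P_m$, and write $H=H_{\ell+ew}$. The character of $H\theta(\varepsilon_m)$ is obtained from $s_\rho$ by repeating $w$ times the following operation: multiply by $\operatorname{ch}P_m$ and keep the terms with core $\rho$.

By (F3a) and (F4), this operation adds one box to the quotient, on runner $e-m$ or $e-m-1$, in all possible ways. Let $d_\alpha$ be the number of standard tableaux of shape $\alpha$. The character is then
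$$\sum_{|\alpha|+|\beta|=w}\binom w{|\alpha|}d_\alpha d_\beta\,s_{\rho_m(\alpha,\beta')}=\sum_{\mu\vdash w}d_\mu\operatorname{ch}P_m^\mu .$$
Hence
$$H\theta(\varepsilon_m)\cong\bigoplus_{\mu\vdash w}(P_m^\mu)^{\oplus d_\mu}. \tag{5.4}$$

*Step 4: composition factors.* Suppose $D_m$ is a composition factor of $X$, so that $\varepsilon_mX\ne0$. Then (5.2)–(5.4) with $w=1$ give $s_{(1)}(Y_m)\ne0$. So $Y_m\ne\varnothing$.

*Step 5: simplicity.* We claim that $\varepsilon_{m'}H_e\varepsilon_mX=0$ whenever $m\ne m'$. Suppose instead that $h=\varepsilon_{m'}h\varepsilon_m$ and $hX\ne0$. Take $w>|Y_m|\,|Y_{m'}|$.

By (5.3), the element $\theta(h)\in\theta(\varepsilon_{m'})H\theta(\varepsilon_m)$ acts as a nonzero operator on $M_{\ell+ew}$. Decompose the two idempotents into primitive ones. By (5.4) and (5.2), there are $\mu,\nu\vdash w$ with
$$s_\mu(Y_m)\ne0,\qquad s_\nu(Y_{m'})\ne0,\qquad\langle\operatorname{ch}P_m^\mu,\operatorname{ch}P_{m'}^\nu\rangle\ne0 .$$

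By (F3b), a common constituent of these two characters has its quotient supported on $\{e-m,e-m-1\}\cap\{e-m',e-m'-1\}$. So $|m-m'|=1$, and comparing the components on the one shared runner gives $\nu=\mu'$. Thus $\mu$ has at most $|Y_m|$ rows and at most $|Y_{m'}|$ columns. This contradicts the choice of $w$ and proves the claim.

It follows that the submodule $H_e\varepsilon_mX$ has only $D_m$ as a composition factor. The module $X$ is the sum of these submodules, and the sum is direct. So $X$ equals one of them. If $e\ge3$, then $X\cong D_m$ by (F4). If $e=2$, then $H_2=\mathbb C[T]/(T+1)^2$, whose only non-projective indecomposable module is $D_1$. ∎

## 6. Proofs of Theorems A and B

**Proposition 6.1.** *Over any field, the one-dimensional source condition implies that $\Lambda_{R,N}$ and $S_{R,N}$ are $N$-Koszul for all $N\ge2$.*

*Proof.* The condition is invariant under $R\mapsto q-1-R$, so it suffices to treat $S_{R,N}$. Put $J_n=\bigcap_{i<n}\operatorname{Im}(R_i-q)\subset V^{\otimes n}$. By Berger's criterion ([Be]; see [HKL, Proposition 4.4(b)]), it is enough to check two things:

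* the subspaces $V^{\otimes i}\otimes J_N\otimes V^{\otimes j}$ generate a distributive lattice in each tensor power;
* for $2\le n\le N-1$, we have $(J_N\otimes V^{\otimes n})\cap(V^{\otimes n}\otimes J_N)\subset V^{\otimes(n-1)}\otimes J_N\otimes V$.

By [Sk1, Theorem 3.1], $S_{R,2}$ is Koszul. By Backelin's criterion [PP, Chapter 2, Theorem 4.1], the subspaces $\operatorname{Im}(R_i-q)$ generate a distributive lattice in each tensor power. The subspaces in the first condition are intersections of these, so they generate a distributive sublattice. The second condition holds, as in [HKL], because its left side is $J_{N+n}$. ∎

**Reduction to $\mathbb C$.** Suppose that $\operatorname{char}\Bbbk=0$ and that $q$ has order $e\ge2$. Then $R$ is defined over a finitely generated subfield containing $q$. This subfield embeds in $\mathbb C$ with $q\mapsto\exp(2\pi i/e)$. The algebras $H_n$ are split over $\mathbb Q(q)$. Exactness and Koszulity are unaffected by field extension. By the Noether–Deuring theorem, so is the property of being a summand of a direct sum of given modules. We may therefore use §§2–5.

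**Proof of Theorem B.** The first assertion follows from Proposition 5.2. The implication (1)⇒(2) is Proposition 6.1, and (2)⇒(3) is immediate.

(3)⇒(4). By Proposition 5.2, we must exclude summands $D_m$ with $2\le m\le e-2$. So assume $e\ge4$. For an $H_e$-module $X$ and $0\le j\le e$, put
$$U_j=\bigcap_{e-j<i<e}(T_i+1)X,\qquad K_j(X)=U_j\Big/\sum_{1\le i<e-j}(T_i+1)U_j ,$$
where an empty intersection means $X$. The inclusions $U_j\subset U_{j-1}$ make $K_\bullet(X)$ a complex, additive in $X$. For $X=V^{\otimes e}$ it is the Koszul complex of $\Lambda_{R,2}$ in internal degree $e$.

For $0<j<e$, the algebra $H_{e-j}\otimes H_j$ is semisimple. So $\dim K_j(X)$ is the multiplicity of $\mathrm{sign}\boxtimes\mathrm{triv}$ in the restriction of $X$. The module $\mathrm{sign}\circ\mathrm{triv}$ is projective, with character $s_{(1^{e-j})}s_{(j)}=\operatorname{ch}P_{e-j}$. Hence $\dim K_j(X)=[X:D_{e-j}]$.

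For $2\le m\le e-2$ we also have $K_0(D_m)=K_e(D_m)=0$, since $D_m$ is neither the sign module nor the trivial module. So $K_\bullet(D_m)$ has exactly one nonzero term and is not exact. Thus $D_m$ is not a summand of $V^{\otimes e}$.

(4)⇒(1). Write $n=ke+k'$ with $0\le k'<e$. By (F5), $V^{\otimes n}$ is a summand of the induction product of $k$ copies of $V^{\otimes e}$ and $k'$ copies of the $H_1$-module $V$. Each indecomposable summand of $V^{\otimes e}$ is either one-dimensional or a summand of the regular module, and the regular module is induced from $H_1^{\otimes e}=\mathbb C$. Transitivity of induction and the Krull–Schmidt theorem give (1). ∎

**Proof of Theorem A(1).** If $q=1$ or $q$ is not a root of unity, then all $H_n$ are semisimple and the source condition is automatic. Otherwise $q$ has order $e\ge2$ with $e\ne4,6$. By Corollary 4.2 and Proposition 5.2, every non-projective indecomposable summand of $V^{\otimes e}$ is $D_1$ or $D_{e-1}$. Both are one-dimensional, so Theorem B gives the source condition. In either case Proposition 6.1 completes the proof. ∎

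**Proof of Theorem A(2).** We use the Gaussian solutions of Goldschmidt and Jones [GJ]. The failure at fourth roots of unity was already observed in [Sk1, §3].

Put $d=2$ if $q$ has order $4$, and $d=3$ if $q$ has order $6$. Then $(1+q)^2=dq$, and $\omega=q^2$ has order $d$. On $V=\Bbbk^d$ take the clock and shift matrices $A$ and $B$, so that $A^d=B^d=1$ and $AB=\omega BA$. Put
$$u=B\otimes A,\qquad E=\frac1d\sum_{j=0}^{d-1}u^j,\qquad R=(q+1)E-1 .$$
The operator $E$ is an idempotent of trace $d$, so $R$ satisfies the Hecke equation. From $u_1u_2=\omega u_2u_1$ we get $E_1E_2E_1=E_1/d$ and $E_2E_1E_2=E_2/d$. Therefore
$$R_1R_2R_1-R_2R_1R_2=(q+1)\Big(\frac{(q+1)^2}d-q\Big)(E_1-E_2)=0 .$$

The relation space $\operatorname{Im}E$ of $\Lambda_{R,2}$ has dimension $d$. Also $\operatorname{Im}E_1\cap\operatorname{Im}E_2=0$, because a vector $v$ in both satisfies $v=E_1E_2E_1v=v/d$. If $\Lambda_{R,2}$ were Koszul, its Hilbert series would therefore be $(1-dt+dt^2)^{-1}$. This series has coefficient $-4$ at $t^4$ when $d=2$, and coefficient $-27$ at $t^6$ when $d=3$, which is impossible. ∎

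## References

* [Ar] S. Ariki, *On the decomposition numbers of the Hecke algebra of $G(m,1,n)$*, J. Math. Kyoto Univ. 36 (1996).
* [ASW] M. Aissen, I. J. Schoenberg, A. M. Whitney, *On the generating functions of totally positive sequences I*, J. Analyse Math. 2 (1952).
* [Be] R. Berger, *Koszulity for nonquadratic algebras*, J. Algebra 239 (2001).
* [CK] J. Chuang, R. Kessar, *Symmetric groups, wreath products, Morita equivalences, and Broué's abelian defect group conjecture*, Bull. London Math. Soc. 34 (2002).
* [CT] J. Chuang, K. M. Tan, *Some canonical basis vectors in the basic $U_q(\widehat{\mathfrak{sl}}_n)$-module*, J. Algebra 248 (2002).
* [DJ] R. Dipper, G. James, *Representations of Hecke algebras of general linear groups*, Proc. London Math. Soc. 52 (1986).
* [Du] J. Du, *The Green correspondence for the representations of Hecke algebras of type $A_{r-1}$*, Trans. Amer. Math. Soc. 329 (1992).
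* [Ev] A. Evseev, *RoCK blocks, wreath products and KLR algebras*, arXiv:1511.08004.
* [GJ] D. M. Goldschmidt, V. F. R. Jones, *Metaplectic link invariants*, Geom. Dedicata 31 (1989).
* [Gu] D. I. Gurevich, *Algebraic aspects of the quantum Yang–Baxter equation*, Algebra i Analiz 2 (1990).
* [Ha] P. H. Hai, *Poincaré series of quantum spaces associated to Hecke operators*, Acta Math. Vietnam. 24 (1999).
* [HKL] P. H. Hai, B. Kriegk, M. Lorenz, *$N$-homogeneous superalgebras*, J. Noncommut. Geom. 2 (2008).
* [JLM] G. James, S. Lyle, A. Mathas, *Rouquier blocks*, Math. Z. 252 (2006).
* [Ka] S. N. Karp, *Moment curves and cyclic symmetry for positive Grassmannians*, Bull. London Math. Soc. 51 (2019).
* [Le] G. Lechner, *The classification problem for unitary R-matrices with two eigenvalues*, arXiv:2603.20158.
* [LLT] A. Lascoux, B. Leclerc, J.-Y. Thibon, *Hecke algebras at roots of unity and crystal bases of quantum affine algebras*, Comm. Math. Phys. 181 (1996).
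* [LM] B. Leclerc, H. Miyachi, *Some closed formulas for canonical bases of Fock spaces*, Represent. Theory 6 (2002).
* [Ma] A. Mathas, *Iwahori–Hecke algebras and Schur algebras of the symmetric group*, Amer. Math. Soc., 1999.
* [No] E. Norton, *The Dipper–Du conjecture revisited*, arXiv:1904.11926.
* [Os] V. Ostrik, *On symmetric fusion categories in positive characteristic*, Selecta Math. 26 (2020).
* [PP] A. Polishchuk, L. Positselski, *Quadratic algebras*, Amer. Math. Soc., 2005.
* [Ra] A. Ram, *A Frobenius formula for the characters of the Hecke algebras*, Invent. Math. 106 (1991).
* [Sk1] S. Skryabin, *On the graded algebras associated with Hecke symmetries*, arXiv:1903.06363.
* [Sk2] S. Skryabin, *On the graded algebras associated with Hecke symmetries, II. The Hilbert series*, arXiv:1903.09128.
* [We] H. Wenzl, *Hecke algebras of type $A_n$ and subfactors*, Invent. Math. 92 (1988).
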